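# Infinitely many sign-changing solutions for the fractional p-Laplacian with critical Hardy–Sobolev growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Mosconi and Squassina found one sign-changing solution of the critical Hardy–Sobolev problem for the fractional $p$-Laplacian when the lower-order exponent satisfies $r>p^*-1$. Under the same condition on $r$, and with no restriction on the coefficients, we obtain infinitely many sign-changing solutions with unbounded energies. In the Sobolev case we also extend their least-energy result to $r>p^*-N/(N-s)$.

## 1. Introduction

Throughout, $N\ge2$, $0<s<1<p$, $0\le\alpha<ps<N$, and $\Omega\ni0$ is a bounded $C^2$ domain. Put
$$\kappa=N-ps,\qquad p^*=\frac{Np}{\kappa},\qquad q_*=\frac{(N-\alpha)p}{\kappa}.$$
Fix $\lambda,\mu>0$ and $p\le r<p^*$, and consider
$$(-\Delta_p)^su=f_q(x,u):=\lambda|u|^{r-2}u+\mu\frac{|u|^{q-2}u}{|x|^\alpha}\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{$P_q$}$$
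Weak solutions are the critical points in $X=W_0^{s,p}(\Omega)$ of
$$J_q(u)=\frac1p[u]^p-\int F_q(x,u)\,dx,\qquad [u]^p=\iint_{\mathbb R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,$$
where $F_q(x,t)=\int_0^tf_q(x,\cdot)$. We write $(P)$ and $J$ in the critical case $q=q_*$. Let $\lambda_1=\min_{u\ne0}[u]^p/\|u\|_p^p$. We call the problem *coercive* if $r>p$, or if $r=p$ and $\lambda<\lambda_1$.

### Previous results

Chen, Mosconi and Squassina [CMS, Theorem 1.3] proved that the coercive problem $(P)$ has a least-energy sign-changing solution if $r>p^*-1$. For $r=p$ this condition reads $N>p^2s+ps$. In the noncoercive case, one nontrivial solution is obtained under further conditions in [MPSY, Y]. Finitely many solutions are obtained in [PSY] for $\lambda$ slightly below an eigenvalue.

Infinitely many solutions on general domains are known for other operators:

- the Laplacian with $N\ge7$, by Devillanova and Solimini [DS], with sign information due to Schechter and Zou [SZ];
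- the $p$-Laplacian with $N>p^2+p$ [CPY];
- the spectral fractional Laplacian with $N>6s$ [YYY, LST];
- the operator $-\Delta+(-\Delta)^s$ [BBD].

These proofs use a bubble decomposition and a local Pohozaev identity. The fractional ones also use an extension problem that is specific to $p=2$. For $(-\Delta_p)^s$, the recent Pohozaev identity of Ortega [O] requires $s>\frac12-\frac1p$. To my knowledge, no analogue of these multiplicity theorems was known for $(P)$ with $p\ne2$.

### New results

**Theorem 1.** *Let $r>p^*-1$. For all $\lambda,\mu>0$, problem $(P)$ has a sequence of sign-changing solutions $u_k$ with $J(u_k)\to+\infty$.*

Let $u^\pm=\max\{\pm u,0\}$ and $\mathcal N_{\rm sc}=\{u:u^\pm\ne0,\ \langle J'(u),u^\pm\rangle=0\}$. This set contains all sign-changing solutions.

**Theorem 2.** *Let $\alpha=0$, let the problem be coercive, and let*
$$r>p^*-\frac{N}{N-s}.$$
*Then $(P)$ has a sign-changing solution that minimizes $J$ on $\mathcal N_{\rm sc}$.*

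For $p=r=2$, Theorem 2 replaces the condition $N>6s$ of [CMS] by $N>(3+\sqrt5)s$. I do not claim that either range of $r$ is optimal.

Theorem 1 rests on the following compactness theorem. *Stationary* solutions, defined in §2, are solutions that are also critical for one-sided inner variations.

**Theorem 3.** *Let $r>p^*-1$, $q_n\le q_*$ and $q_n\to q_*$. Let $u_n$ be stationary solutions of $(P_{q_n})$ with $\sup_nJ_{q_n}(u_n)<\infty$. Then a subsequence converges in $X$ to a stationary solution of $(P)$.*

We follow the strategy of [DS], which is to apply a Pohozaev argument around the slowest concentration. A recursion on level sets replaces the bubble decomposition, and an exact cancellation controls the long-range terms. We do not need every weak solution to be stationary, because inner variations are built into the min–max scheme, in the spirit of Jeanjean [J]. The use of invariant neighbourhoods of the positive and negative cones follows [BLW]. Theorem 2 uses a bubble approaching the boundary, as in [CSS, MPSY].

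## 2. Preliminaries

Fix $q_0\in(p,q_*)$. From now on $q\in[q_0,q_*]$, and constants are independent of $q$. Write
$$Du=u(x)-u(y),\qquad d\nu=|x-y|^{-N-ps}dx\,dy,\qquad \phi(t)=|t|^{p-2}t.$$
Then $L=(-\Delta_p)^s$ is given by $\langle Lu,v\rangle=\iint\phi(Du)Dv\,d\nu$. Also put
$$\mathcal E(u;B)=\iint_{B\times\mathbb R^N}|Du|^p\,d\nu,\qquad \Pi(a,b)=\max\{|a|,|b|\}^{p-1}\min\{|a|,|b|\}.$$

We use the following standard facts (see [CMS, §2] for the embeddings and the weak continuity).

- The space $X$ is separable and uniformly convex. It embeds in $L^{p^*}$ and in $L^{q_*}(|x|^{-\alpha}dx)$, and compactly for smaller exponents.
- The map $L:X\to X^*$ is an odd homeomorphism. It is uniformly continuous on bounded sets and sequentially weak-to-weak continuous.
- Both $J_q(u)$ and $J_q'(u)$ are continuous in $(q,u)$.
- If $g$ is nondecreasing and $1$-Lipschitz with $g(0)=0$, then
$$[g(u)]^p\le\langle Lu,g(u)\rangle. \tag{1}$$

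We also use two regularity estimates for $w\in X$ with $Lw=g$:
$$\|w\|_\infty\le C\|g\|_{a}^{1/(p-1)}\quad\Big(a>\frac N{ps}\Big),\qquad \|w\|_{C^s(\mathbb R^N)}\le C\|g\|_\infty^{1/(p-1)}. \tag{2}$$
They are [BP, Theorem 3.1] and [IM, Theorem 2.7].

### Inner variations

Let $\mathbf n$ be the outer normal of $\Omega$. Let $\mathcal V$ be the set of $C^2$ vector fields $V$, supported in $\{\operatorname{dist}(\cdot,\Omega)\le1\}$, such that $V\cdot\mathbf n\ge0$ on $\partial\Omega$, and $V(0)=0$ if $\alpha>0$. With the $C^2$ norm $\|\cdot\|$, this is a closed separable convex cone.

By Nagumo's invariance theorem, the flow $\Phi^V_t$ maps $\mathbb R^N\setminus\Omega$ into itself for $t\ge0$. Hence $u\circ\Phi_t^V\in X$ for $u\in X$. With $\Psi=\Phi^V_{-1}$ and $j=\det\nabla\Psi$, a change of variables gives
$$J_q(u\circ\Phi_1^V)=\frac1p\iint\frac{|Du|^p\,j(x)j(y)}{|\Psi(x)-\Psi(y)|^{N+ps}}\,dx\,dy-\int F_q(\Psi(x),u)\,j\,dx .$$
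The part that is linear in $V$ is
$$P_q(u;V)=\frac1p\iint k_V|Du|^p\,d\nu+\int F_q(x,u)\operatorname{div}V\,dx-\frac{\alpha\mu}q\int\frac{|u|^q}{|x|^\alpha}\frac{x\cdot V}{|x|^2}\,dx,$$
where
$$k_V=(N+ps)\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}-\operatorname{div}V(x)-\operatorname{div}V(y).$$

For $\|V\|\le1$, the map $\Psi$ is uniformly bi-Lipschitz and $\|\nabla\Psi-I+\nabla V\|_\infty\le C\|V\|^2$. With $\Lambda(u)=1+[u]^{p^*}$, Taylor expansion of the weights gives
$$\begin{gathered}|J_q(u\circ\Phi_1^V)-J_q(u)-P_q(u;V)|\le C_0\|V\|^2\Lambda(u),\\ |P_q(u;V)|\le C_0\|V\|\Lambda(u),\qquad [u\circ\Phi_1^V]\le(1+C_0\|V\|)[u].\end{gathered} \tag{3}$$
The function $P_q(u;V)$ is jointly continuous. The map $(u,V)\mapsto u\circ\Phi_1^V$ is continuous into $X$, because it is continuous into $L^p$ and its $X$-norm is continuous.

**Definition.** A solution $u$ of $(P_q)$ is *stationary* if $P_q(u;V)\ge0$ for all $V\in\mathcal V$.

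### Three lemmas

The first lemma is a Caccioppoli inequality, as in [DKP].

**Lemma 4.** *Let $w\in X$, $Lw=g$ and $z=(w-t)^+$. Let $0\le\zeta\le1$ vanish outside a ball $B_\rho$, with $|\nabla\zeta|\le2/\ell$. If $t\ge0$ or $B_\rho\subset\Omega$, then*
$$[\zeta z]^p\le C\int|g|\zeta^pz+C\ell^{-ps}\int_{B_{\rho+\ell}}z^p+C\int_{B_\rho}z(x)\int_{|y-x|>\ell}\frac{z(y)^{p-1}}{|x-y|^{N+ps}}\,dy\,dx.$$

*Proof.* Let $a\ge b\ge0$ and $\xi,\xi'\in[0,1]$. The bound $|\xi^p-\xi'^p|\le C(\xi^{p-1}|\xi-\xi'|+|\xi-\xi'|^p)$ and Young's inequality give
$$(a-b)^{p-1}(\xi^pa-\xi'^pb)\ge\tfrac12\xi^p(a-b)^p-Ca^{p-1}b|\xi-\xi'|^p.$$
Since $\phi(Dz)D(\zeta^pz)\le\phi(Dw)D(\zeta^pz)$, it follows that
$$|D(\zeta z)|^p\le C\phi(Dw)D(\zeta^pz)+C\,\Pi(z(x),z(y))|D\zeta|^p.$$
Integrate, using $\zeta^pz\in X$ as a test function. In the last term we may assume $x\in B_\rho$ by symmetry. Bound $\Pi$ by $z(x)^p+z(x)z(y)^{p-1}$ and split the integral at $|x-y|=\ell$. Conclude with Young's inequality on the near part and with $\int|D\zeta|^p|x-y|^{-N-ps}dy\le C\ell^{-ps}$. ∎

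Put $\kappa'=N$ if $\alpha=0$, and $\kappa'=\kappa$ if $\alpha>0$. In both cases $\kappa'\le N-\alpha$.

**Lemma 5.** *Let $w\in X$, $Lw=g$ and $|g|\le K^{p-1}|x|^{-\alpha}$. Then $\|w\|_\infty\le CK$, and every ball $B_\rho=B_\rho(x_0)$ with $\rho\le\frac12$ satisfies*
$$\mathcal E(w;B_\rho)\le CK^p\rho^{\kappa'}|\log\rho|.$$

*Proof.* By homogeneity, assume $K=1$. Let $\sigma=s$ if $\alpha=0$ and $\sigma=0$ otherwise, so that $\kappa'=\kappa+p\sigma$. Let $c=w(x_0)$ if $\alpha=0$ and $B_{3\rho}\subset\Omega$, and let $c=0$ otherwise. By (2), $w$ is bounded and
$$|w(x)-c|\le C\min\{1,(\rho+|x-x_0|)^\sigma\}.$$
Apply Lemma 4 to $\pm w$, with $t=\pm c$, $\ell=\rho$, and $\zeta$ equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$. This bounds the integral over $B_{2\rho}\times B_{2\rho}$ by $C(\rho^{N-\alpha}+\rho^{\kappa+p\sigma})$. The remaining pairs contribute at most $C\rho^N\int_\rho^\infty\min\{1,t^{p\sigma}\}t^{-1-ps}dt$. ∎

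**Lemma 6.** *There is $\varepsilon_0>0$ such that the following holds whenever $q_n\to q$.*

*(a) If $J_{q_n}(u_n)\le C$ and $\langle J_{q_n}'(u_n),u_n\rangle=o([u_n]^p)$, then $(u_n)$ is bounded.*

*(b) If $u_n\rightharpoonup u$ and $J'_{q_n}(u_n)\to0$, then $u$ solves $(P_q)$. If also $q<q_*$ or $\limsup[u_n-u]\le2\varepsilon_0$, then $u_n\to u$.*

*Proof.* (a) Suppose $[u_n]\to\infty$. The quantity $pJ_{q_n}(u_n)-\langle J'_{q_n}(u_n),u_n\rangle$ equals
$$\lambda\Big(1-\frac pr\Big)\int|u_n|^r+\mu\Big(1-\frac p{q_n}\Big)\int\frac{|u_n|^{q_n}}{|x|^\alpha},$$
and it is $o([u_n]^p)$. So both integrals are $o([u_n]^p)$. When $r=p$, use $|t|^p\le1+C|t|^{q_n}|x|^{-\alpha}$ for the first one. Hence $\langle J'_{q_n}(u_n),u_n\rangle=(1+o(1))[u_n]^p$, a contradiction.

(b) We may assume $u_n\to u$ a.e. Then $u$ is a solution, by weak continuity of $L$ and weak convergence of the nonlinear terms. Let $w_n=u_n-u$. The Brezis–Lieb lemma gives
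$$[w_n]^p=\langle Lu_n,w_n\rangle+o(1)=\int f_{q_n}(x,u_n)w_n+o(1)\le C\int\frac{|w_n|^{q_n}}{|x|^\alpha}+o(1).$$
Here we used $|u_n|^{q_n-1}\le C(1+|u|^{q_*-1}+|w_n|^{q_n-1})$ and $|w_n|\rightharpoonup0$. The right side tends to $0$ if $q<q_*$. In general it is at most $C'[w_n]^{q_*}+o(1)$, because $|t|^{q_n}\le|t|+|t|^{q_*}$. Choose $\varepsilon_0$ with $C'(2\varepsilon_0)^{q_*-p}<1$. ∎

## 3. Proof of Theorem 3

By Lemma 6, we may assume that $u_n$ converges weakly and a.e. to a solution $u_\infty$. Stationarity passes to strong limits, so it suffices to find a strongly convergent subsequence. Suppose there is none.

We drop the index $n$ and write
$$f=f_{q}(x,u),\qquad E_t=\{|u|>t\},\qquad m(t)=\int_{E_t}|f|,\qquad\theta=p^*-r\in(0,1).$$
All statements below are for large $n$.

### Step 1. The lowest height of concentration

Since $\int|fu|=[u]^p\le C$, we have $|E_t|\le Ct^{-p^*}$ and $m(t)\le C/t$. Apply (1) with $g(u)=\operatorname{sgn}(u)\min\{(|u|-t)^+,t\}$. Sobolev's inequality gives
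$$|E_{2t}|\le C\big(t^{1-p}m(t)\big)^{N/\kappa}. \tag{4}$$
Let $a_j=2^{jp^*}|E_{2^j}|$ and $m_j=m(2^j)$. Then $a_j\le C$, and (4) says $a_j^{p/p^*}\le C2^jm_{j-1}$. Since $\int_E|x|^{-\alpha}\le C|E|^{q_*/p^*}$ for every measurable set $E$, we get for $j\ge1$
$$m_j-m_{j+1}\le C2^{-j}\big(a_j+a_j^{q_*/p^*}\big)\le C_1a_j^{(q_*-p)/p^*}m_{j-1}. \tag{5}$$

Fix $\varepsilon\in(0,1)$. Choose $\xi\in(0,\frac12)$ and then $a>0$ such that
$$\xi^\varepsilon\le\tfrac12,\qquad1-\xi\ge2^{-\varepsilon},\qquad C_1a^{(q_*-p)/p^*}\le\xi(1-\xi).$$
Since $u_\infty\in L^{p^*}$, there is $j_0\ge1$ with $\limsup_na_j<a$ for each fixed $j\ge j_0$. Let $k=k_n\le\infty$ be the first $j\ge j_0$ with $a_j\ge a$. Then $k_n\to\infty$.

For $j_0\le j<k$, inequality (5) gives
$$(1-\xi)(m_j-\xi m_{j-1})\le m_{j+1}-\xi m_j .$$
Hence $m_j-\xi m_{j-1}\le(1-\xi)^{-i}m_i\le C2^{-(1-\varepsilon)i}$ for finite $i$ with $j_0\le j\le i\le k$. Iterating in $j$, we obtain
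$$m_j\le C_\varepsilon\big(\xi^j+2^{-(1-\varepsilon)k}\big)\qquad(j_0\le j\le k).$$

Suppose $k_n=\infty$ along a subsequence. Then $\int_{E_{2^j}}|fu|\le\sum_{i\ge j}2^{i+1}m_i\le C(2\xi)^j$, so the functions $fu$ are equi-integrable. This gives $[u_n]\to[u_\infty]$ and hence strong convergence, which we excluded.

So $k$ is finite. Set $h=2^k$ and $M=2^{\lceil\varepsilon k\rceil+1}$. Then
$$M\le4h^\varepsilon,\qquad m(M/2)\le C_\varepsilon h^{\varepsilon-1},\qquad|E_h|\ge ah^{-p^*}.$$
Let $\varepsilon\to0$ along a diagonal subsequence, and write $A\preceq B$ for $A\le h^{o(1)}B$. We obtain $h\to\infty$ and
$$2\le M\preceq1,\qquad m(M/2)\preceq h^{-1},\qquad h^{-p^*}\preceq|E_h|. \tag{6}$$

Put $E=E_M$. By (4), $|E_t|\preceq(ht^{p-1})^{-N/\kappa}$ uniformly for $t\ge M$. Use this bound for $t\le h$, and $|E_t|\le Ct^{-p^*}$ for $t\ge h$. The layer-cake formula gives
$$\int_E|u|^a\preceq h^{-N/\kappa}+h^{a-p^*}\qquad(0<a<p^*). \tag{7}$$
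For $a\le p-1$ the second term can be omitted, since $p^*-N/\kappa>p-1$.

### Step 2. Choice of a ball

Fix $\beta$ such that
$$\frac\theta{\kappa'}<\beta<\frac1\kappa,\qquad\text{and, if }\alpha=0,\quad\beta(N+ps)+\theta<2p^*-p. \tag{8}$$
This is possible because $\theta<1$ and, at $\beta=\theta/N$,
$$\beta(N+ps)+\theta=2\theta+\theta ps/N<2(p^*-p)+p.$$

If $\alpha>0$, let $x_0=0$ and $R=h^{-\beta}$.

If $\alpha=0$, define $\varrho$ by $\varrho^{ps}=c'h^p|E_h|$, where $c'$ is a small constant. By (6), $\varrho=h^{-p/\kappa+o(1)}\le h^{-\beta}$. There is $x_0\in\Omega$ such that $E_{h/2}$ fills at least half of $B_\varrho(x_0)$. Indeed, otherwise the pairs $x\in E_h$, $y\in B_\varrho(x)\setminus E_{h/2}$ would give $[u]^p\ge c\,h^p\varrho^{-ps}|E_h|=c/c'$, which is false for small $c'$.

Still for $\alpha=0$, the pigeonhole principle gives $R\in[h^{-\beta},h^{-\beta}\log h]$ with
$$\int_{B_{5R}(x_0)\setminus B_{R/2}(x_0)}|u|^{p^*}\to0. \tag{9}$$

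In both cases write $B_t=B_t(x_0)$. By (7) and (8), there is $\beta_0>0$ with
$$|E|\le\int_E|u|^{p-1}\le h^{-\beta_0}R^N. \tag{10}$$

### Step 3. A region where $u$ is almost bounded

Let $Z=B_{4R}\setminus B_R$ if $\alpha=0$, and $Z=\mathbb R^N\setminus B_R$ if $\alpha>0$. We claim that
$$|u|\le M+1\quad\text{a.e. in }Z. \tag{11}$$

Fix $y\in Z$ and put $B^j=B_{(1+2^{-j})R/4}(y)$. Let $W=|f|/|u|^{p-1}$ on $E\cap B^0$, and $W=0$ elsewhere. Then $\|W\|_{N/(ps)}\to0$ uniformly in $y$. For $\alpha=0$ this follows from (9). For $\alpha>0$ we have $|x|\ge R/2$ on $B^0$, and Hölder's inequality gives
$$\|W\|_{N/(ps)}\le C|E|^{\theta/p^*}+CR^{-\alpha}|E|^{\alpha/N},$$
which tends to $0$ by (10).

Let $t_j=M+1-2^{-j}$, $z_j=(u-t_j)^+$ and $A_j=B^j\cap\{u>t_{j+1}\}$. Distinguishing the cases $u\ge2t_{j+1}$ and $u<2t_{j+1}$, we find on $A_j$
$$|f|\le2^{p-1}Wz_{j+1}^{p-1}+CM^{p^*}R^{-\alpha}\le2^{p-1}Wz_{j+1}^{p-1}+R^{-ps}.$$

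Apply Lemma 4 to $z_{j+1}$, with $\ell=2^{-j-4}R$ and with $\zeta$ equal to $1$ on $B^{j+1}$ and supported in its $\ell$-neighbourhood. Absorb the $W$ term by the Hölder and Sobolev inequalities, and estimate the tail by (10). Since $z_j\ge2^{-j-1}$ on $A_j$, we get
$$\|z_{j+1}\|^p_{L^{p^*}(B^{j+1})}\le C^{j+1}R^{-ps}\int_{A_j}(z_{j+1}^p+z_{j+1})\le C^{j+1}R^{-ps}\int_{A_j}z_j^p .$$
Thus $Y_j=R^{-\kappa}\|z_j\|^p_{L^{p^*}(B^j)}$ satisfies $Y_0\le Ch$ and
$$Y_{j+1}\le C^{j+1}\Big(\frac{|A_j|}{R^N}\Big)^{ps/N}Y_j,\qquad\frac{|A_j|}{R^N}\le\min\big\{h^{-\beta_0},\,2^{(j+1)p^*}Y_j^{N/\kappa}\big\}.$$

Fix an integer $j_1>N/(\beta_0ps)$. The first bound in the minimum shows that $Y_{j_1}\to0$ as $n\to\infty$, uniformly in $y$. The second gives $Y_{j+1}\le C^{j+1}Y_j^{1+ps/\kappa}$. De Giorgi's iteration lemma, started at $j_1$, now gives $Y_j\to0$ as $j\to\infty$. Hence $u\le M+1$ in $B_{R/4}(y)$. The same argument applies to $-u$, which proves (11).

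We also have
$$h^{-\theta}\preceq\int_{B_R}|u|^r. \tag{12}$$
For $\alpha=0$ this follows from the choice of $x_0$. For $\alpha>0$ it follows from (6), since $E_h\subset B_R$ by (11).

### Step 4. The energy of the bounded part

Let $\operatorname{tr}_K(t)=\max\{-K,\min\{t,K\}\}$ and $b=\operatorname{tr}_{M+1}(u)$. We claim that
$$\mathcal E(b;B_{4R})\preceq\Theta:=R^{\kappa'}+h^{-1}. \tag{13}$$

Let $w\in X$ solve $Lw=f\mathbf 1_{\Omega\setminus E}$. By Lemma 5, $\|w\|_\infty\preceq1$ and $\mathcal E(w;B_{4R})\preceq R^{\kappa'}$. Put
$$K=M+1+\|w\|_\infty,\qquad\psi=\operatorname{tr}_K(u-w),\qquad \Xi=(\phi(Du)-\phi(Dw))D\psi.$$
By monotonicity $\Xi\ge0$. The two equations give $\iint\Xi\,d\nu=\int_Ef\psi\preceq h^{-1}$.

By the choice of $K$ we have $b=\operatorname{tr}_{M+1}(w+\psi)$, so $|Db|\le|Dw|+|D\psi|$. At a pair where $|Db|\ge2|Dw|$, we therefore have $|D\psi|\ge|Db|/2$ and $|Du|\ge|Db|\ge2|Dw|$. At such a pair $\Xi\ge c|Db|^p$. Hence $|Db|^p\le C(|Dw|^p+\Xi)$ everywhere, and (13) follows.

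### Step 5. The Pohozaev inequality

Choose a point $z_0$ and a set $Z'$ as follows.

- If $B_{3R}\subset\Omega$, let $z_0=x_0$ and $Z'=B_{4R}$. This is always the case when $\alpha>0$.
- Otherwise pick $\bar x\in\partial\Omega\cap B_{3R}$, and let $z_0=\bar x+12R\,\mathbf n(\bar x)$ and $Z'=B_{4R}\setminus\Omega$. For $x\in\partial\Omega\cap B_{3R}$ we then have $(z_0-x)\cdot\mathbf n(x)\ge12R\,\mathbf n(\bar x)\cdot\mathbf n(x)-6R\ge0$.

In both cases $|Z'|\ge cR^N$. Let $\bar b$ be the mean of $b$ over $Z'$, which is $0$ in the second case. Put
$$e=b-\bar b,\qquad\omega(x)=R^N(R+|x-x_0|)^{-N-ps}\le R^{-ps}.$$
Then $|e|\le CM$. For $y\in Z'$ we have $|x-y|\le4(R+|x-x_0|)$, so Jensen's inequality gives
$$\int_{\mathbb R^N}|e|^p\omega\,dx\le C\,\mathcal E(b;B_{4R})\preceq\Theta. \tag{14}$$

Take $\eta\in C_c^\infty(B_{3R})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2R}$ and $|\nabla\eta|\le2/R$. Then $V=\eta\,(z_0-x)$ belongs to $\mathcal V$, $|k_V|\le C$, and $\eta(u-\bar b)\in X$. Define
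$$H_{x,y}(a_1,a_2)=\frac{k_V(x,y)}p|a_1-a_2|^p-\frac\kappa p\,\phi(a_1-a_2)\big(\eta(x)a_1-\eta(y)a_2\big).$$
For a function $v$, put $H[v]=H_{x,y}(v(x),v(y))$ and $Q(v)=\iint H[v]\,d\nu$.

Subtract $\frac\kappa p\langle J_q'(u),\eta(u-\bar b)\rangle=0$ from $P_q(u;V)\ge0$. Since $\kappa/p=N/p^*=(N-\alpha)/q_*$, the result is
$$\begin{aligned}&\lambda N\Big(\frac1r-\frac1{p^*}\Big)\int\eta|u|^r+\mu(N-\alpha)\Big(\frac1q-\frac1{q_*}\Big)\int\eta\frac{|u|^q}{|x|^\alpha}\\&\qquad\le Q(u-\bar b)+\int F_q(x,u)\nabla\eta\cdot(z_0-x)-\frac{\kappa\bar b}p\int\eta f .\end{aligned}$$
The second term on the left is nonnegative. By (11) and (6), the last two terms on the right are $\preceq R^{N-\alpha}+h^{-1}\le\Theta$ in absolute value. Together with (12), this gives
$$h^{-\theta}\preceq|Q(u-\bar b)|+\Theta. \tag{15}$$

### Step 6. Cancellation in the nonlocal term

By (11), $v=u-b$ vanishes on $Z$. Write $v=v_1+v_2$ with $v_1=\eta v$. Then $v_1$ vanishes outside $B_R$, $v_2$ vanishes in $B_{4R}$, and $v_2=0$ if $\alpha>0$. The key identities are
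$$Q(v_1)=Q(v_2)=0. \tag{16}$$

To prove them, note that for small $t$ the function $v_1\circ\Phi_t^V$ is the exact dilation $v_1(z_0+e^{-t}(x-z_0))$. So $[v_1\circ\Phi^V_t]^p=e^{\kappa t}[v_1]^p$, and differentiation gives $\iint k_V|Dv_1|^pd\nu=\kappa[v_1]^p$. Since $\eta v_1=v_1$, we get $Q(v_1)=0$. Similarly, $v_2\circ\Phi^V_t=v_2$ and $\eta v_2=0$ give $Q(v_2)=0$.

The function $H_{x,y}$ vanishes if both points lie in $B_{2R}$ or both lie outside $B_{3R}$. Let $\Gamma$ be the set of remaining pairs. By (16),
$$Q(u-\bar b)=\iint_\Gamma\Delta\,d\nu,\qquad\Delta=H[e+v]-H[v_1]-H[v_2].$$

*Near pairs.* If $(x,y)\in\Gamma$ and $|x-y|<R$, both points lie in $B_{4R}\setminus B_R$. Hence
$$|\Delta|=|H[e]|\le C|Db|^p+C|e(y)|^p|D\eta|^p.$$
We have $\int|D\eta|^p|x-y|^{-N-ps}dx\le C\omega(y)$. By (13) and (14), these pairs contribute $\preceq\Theta$.

*Far pairs.* Let $\Gamma'=\Gamma\cap\{|x-y|\ge R\}$. This set is symmetric, and
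$$\int_{\{y:(x,y)\in\Gamma'\}}|x-y|^{-N-ps}dy\le C\omega(x). \tag{17}$$
For real $a_1,a_2,e_1,e_2$, put $A=\max|a_i|$, $A'=\min|a_i|$ and $\epsilon=|e_1|+|e_2|$. Then, uniformly in $x,y,n$,
$$|H_{x,y}(a_1+e_1,a_2+e_2)-H_{x,y}(a_1,0)-H_{x,y}(0,a_2)|\le C\big(\epsilon^p+A^{p-1}\epsilon+A^{p-1}A'\big). \tag{18}$$
If $A'+\epsilon\ge A/2$, this holds because each term on the left is at most $C(A+\epsilon)^p$. Otherwise, say $A=|a_1|$. On the segment from $(a_1,0)$ to $(a_1+e_1,a_2+e_2)$ the two coordinates differ by at least $A/2$, so $|\nabla H_{x,y}|\le CA^{p-1}$ there. Also $|H_{x,y}(0,a_2)|\le CA^{p-1}A'$. This proves (18).

On $\Gamma$ we have $v_i(x)v_i(y)=0$ for $i=1,2$. Therefore
$$H[v_1]+H[v_2]=H_{x,y}(v(x),0)+H_{x,y}(0,v(y))\quad\text{on }\Gamma.$$
By (17) and (18),
$$\iint_{\Gamma'}|\Delta|\,d\nu\le C\int|e|^p\omega+\frac{CM}{R^{ps}}\int_E|u|^{p-1}+\frac{C}{R^{N+ps}}\iint\Pi(v_1(x),v_2(y))\,dx\,dy.$$
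The first term is $\preceq\Theta$ by (14). The second is $\preceq R^{-ps}h^{-N/\kappa}\le h^{-1}$, by (7) and $R\ge h^{-1/\kappa}$. The third vanishes if $\alpha>0$.

If $\alpha=0$, use $\Pi(a_1,a_2)\le|a_1|^{p-1}|a_2|+|a_1||a_2|^{p-1}$ for $p\ge2$, and $\Pi(a_1,a_2)\le|a_1a_2|^{p/2}$ for $p<2$. By (7), the third term is then
$$\preceq R^{-N-ps}\big(h^{-2N/\kappa}+h^{p-2p^*}\big)\le h^{-1}+h^{\beta(N+ps)+p-2p^*}.$$

Inserting these bounds in (15), we obtain
$$h^{-\theta}\preceq h^{-\beta\kappa'}+h^{-1}+\mathbf 1_{\{\alpha=0\}}h^{\beta(N+ps)+p-2p^*}.$$
By (8) and $\theta<1$, every exponent occurring on the right is strictly less than $-\theta$. This contradiction proves Theorem 3. ∎

## 4. A descent map

This section does not use the condition $r>p^*-1$.

Let $G_q(u)=\int F_q(x,u)$ and $A_qu=L^{-1}G_q'(u)$. For $v=A_qu$, convexity of $G_q$ gives
$$J_q(u)-J_q(v)\ge\mathcal D(u,v):=\tfrac1p[u]^p-\tfrac1p[v]^p-\langle Lv,u-v\rangle\ge0. \tag{19}$$

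Let $(V_j)_{j\ge1}$ be dense in the unit ball of $\mathcal V$. Fix $0<\tau\le1/(2C_0)$, to be reduced in Lemma 8, and put
$$\pi_j(q,v)=\frac{\max\{0,-P_q(v;V_j)\}}{\Lambda(v)},\qquad V(q,v)=\tau\sum_j2^{-j}\pi_jV_j,\qquad\Sigma_qv=v\circ\Phi_1^{V(q,v)}.$$
Then $V(q,v)\in\mathcal V$ and $\|V(q,v)\|\le C_0\tau$. By (3) and the Cauchy–Schwarz inequality,
$$J_q(v)-J_q(\Sigma_qv)\ge\frac\tau2\sum_j2^{-j}\pi_j(q,v)^2. \tag{20}$$

Define $T_q=\Sigma_q\circ A_q$. This map is odd and jointly continuous in $(q,u)$. It does not increase $J_q$, and it fixes every stationary solution of $(P_q)$.

**Lemma 7.** *Let $q_n\to q$, $J_{q_n}(u_n)\le C$ and $J_{q_n}(u_n)-J_{q_n}(T_{q_n}u_n)\to0$. Assume that $q<q_*$, or that $\operatorname{dist}(u_n,\mathcal K)\le\varepsilon_0$ for some compact set $\mathcal K$. Then a subsequence converges to a stationary solution of $(P_q)$.*

*Proof.* Let $v_n=A_{q_n}u_n$. By (19) and (20), $\mathcal D(u_n,v_n)\to0$ and $\pi_j(q_n,v_n)\to0$ for each $j$.

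Suppose $[u_n]\to\infty$ along a subsequence, and let $t_n=[v_n]/[u_n]$. Then
$$o(1)=\frac1p+\frac{p-1}pt_n^p-\frac{\langle Lv_n,u_n\rangle}{[u_n]^p}\ge\frac1p+\frac{p-1}pt_n^p-t_n^{p-1}.$$
This forces $t_n\to1$ and $\langle Lv_n,u_n\rangle/[u_n]^p\to1$. Since $J'_{q_n}(u_n)=Lu_n-Lv_n$, this contradicts Lemma 6(a). So $(u_n)$ and $(v_n)$ are bounded.

By convexity, $p\,\mathcal D(u,v)\ge[u]^p+[v]^p-2[\frac{u+v}2]^p$. Uniform convexity therefore gives $u_n-v_n\to0$, and so $J'_{q_n}(u_n)\to0$.

Pass to a subsequence with $u_n\rightharpoonup u$. In the second case of the lemma we may assume $\limsup[u_n-k]\le\varepsilon_0$ for some $k\in\mathcal K$, and then $\limsup[u_n-u]\le2\varepsilon_0$. In both cases Lemma 6(b) shows that $u_n$ and $v_n$ converge to the solution $u$. Finally $\pi_j(q,u)=0$ for all $j$, so $u$ is stationary. ∎

**Lemma 8.** *For small $\tau$ there are an open symmetric set $\mathcal W\subset X$, an odd continuous map $\chi:X\to\mathbb R^{\ell_0}$ and numbers $\rho_0,c_0>0$ such that, for all $q$:*

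1. *$T_q(\mathcal W)\subset\mathcal W$, and every nonzero solution outside $\mathcal W$ changes sign;*
2. *if $\chi(u)=0$ and $[u]\le\rho_0$, then $J_q(u)\ge c_0([u]/\rho_0)^p$;*
3. *if $\chi(u)=0$ and $[u]=\rho_0$, then $u\notin\mathcal W$.*

*In the coercive case, $\ell_0=1$ and $\mathcal W=\{u:\min([u^+],[u^-])<\rho_0/2\}$.*

*Proof.* In the coercive case, let $\vartheta=\lambda/\lambda_1$ if $r=p$, and $\vartheta=0$ otherwise. For $v=A_qu$, (1) and Hölder's inequality give
$$[v^\pm]^p\le\int f_q(x,u^\pm)v^\pm\le(\vartheta+o(1))[u^\pm]^{p-1}[v^\pm]\quad\text{as }[u^\pm]\to0,$$
uniformly in $q$. Also $[(\Sigma_qv)^\pm]\le(1+C_0^2\tau)[v^\pm]$ by (3). For small $\rho_0$ and $\tau$, it follows that $[(T_qu)^\pm]\le[u^\pm]$ whenever $[u^\pm]\le\rho_0$. This gives property 1.

Property 2 follows from $pJ_q(u)\ge(1-\vartheta-o(1))[u]^p$ as $[u]\to0$. Property 3 holds for $\chi(u)=[u^+]-[u^-]$, by the triangle inequality.

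Now let $r=p$ and $\lambda\ge\lambda_1$, and take $\mathcal W=\emptyset$. Every nonzero solution changes sign, by the minimum principle and Picone's inequality (see [BF] and [CMS, §1]). Since $X$ embeds compactly in $L^p$, there is a continuous linear map $\chi:X\to\mathbb R^{\ell_0}$ with $\lambda\|u\|_p^p\le\frac12[u]^p$ on its kernel. This gives property 2 for small $\rho_0$. ∎

Let $\gamma$ be the Krasnosel'skii genus. We use its standard properties [R, Chapter 7]. For a finite-dimensional subspace $Y\subset X$ and $c>0$, define
$$\mathcal S_q(c)=\{y\in Y:\ T_q^jy\notin\mathcal W\ \text{ and }\ J_q(T^j_qy)\ge c\ \text{ for all }j\ge0\}.$$
On $Y$ we have $J_q\to-\infty$ at infinity, uniformly in $q$. Hence $\mathcal S_q(c)$ is compact, symmetric and does not contain $0$. Also $\max_YJ_q$ is continuous in $q$.

**Lemma 9.** *(a) $\gamma(\mathcal S_q(c_0))\ge\dim Y-\ell_0$.*

*(b) Let $q<q_*$ and $y\in\mathcal S_q(c)$. Then a subsequence of $(T^j_qy)_j$ converges to a stationary solution $u\notin\mathcal W$ with $c\le J_q(u)\le\max_YJ_q$.*

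*Proof.* The sequence $J_q(T_q^jy)$ is nonincreasing and bounded below, so (b) follows from Lemma 7.

For (a), note that $\mathcal S_q(c_0)$ is the decreasing intersection of the compact sets
$$\mathcal S^j=\{y\in Y:T_q^jy\notin\mathcal W,\ J_q(T_q^jy)\ge c_0\}.$$
By the neighbourhood property of the genus, it suffices to prove the bound for each $\mathcal S^j$.

Choose $R_Y$ such that $J_q(y)<0$ for $y\in Y$ with $[y]\ge R_Y$. The set $O=\{y\in Y:[y]<R_Y,\ [T_q^jy]<\rho_0\}$ is a bounded open symmetric neighbourhood of $0$ in $Y$. So $\gamma(\partial O)=\dim Y$, and the set $\{y\in\partial O:\chi(T^j_qy)=0\}$ has genus at least $\dim Y-\ell_0$.

Let $y$ lie in this set. Lemma 8 gives $J_q(y)\ge J_q(T_q^jy)\ge0$. Hence $[y]<R_Y$, and so $[T_q^jy]=\rho_0$. By Lemma 8 again, $y\in\mathcal S^j$. ∎

## 5. Proof of Theorem 1

**Claim.** *For each $c>0$ there are $\delta\in(0,c)$, an integer $\ell$ and $\bar q<q_*$, all independent of $Y$, such that*
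$$\gamma(\mathcal S_q(c-\delta))\le\gamma(\mathcal S_q(c+\delta))+\ell\qquad\text{for }\bar q<q<q_*.$$

*Proof.* Let $\mathcal K$ be the set of stationary solutions of $(P)$ with $J=c$. By Theorem 3 it is compact. It is symmetric and does not contain $0$, so $\ell=\gamma(\mathcal K)$ is finite. Choose $0<\varepsilon\le\varepsilon_0$ such that $U=\{\operatorname{dist}(\cdot,\mathcal K)\le\varepsilon\}$ avoids $0$ and has genus $\ell$. If $\mathcal K$ is empty, so is $U$.

For small $\delta$ and for $q$ close to $q_*$, the following hold.

- (i) Every stationary solution of $(P_q)$ with $|J_q-c|\le\delta$ lies in the interior of $U$.
- (ii) If $u\in U$ and $c-\delta\le J_q(T_qu)\le J_q(u)\le c+\delta$, then $T_qu\in U$.

Statement (i) follows from Theorem 3. Suppose (ii) fails for points $u_n$, with $\delta_n\to0$ and $q_n\to q_*$. By Lemma 7, a subsequence converges to some $u\in\mathcal K$. Then $T_{q_n}u_n\to T_{q_*}u=u$, a contradiction.

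Fix such $\delta$ and $q<q_*$. Let $O\subset Y$ be an open symmetric neighbourhood of $\mathcal S_q(c+\delta)$ whose closure has the same genus. The set $\mathcal C=\mathcal S_q(c-\delta)\setminus O$ is compact.

Let $y\in\mathcal C$. Then $J_q(T_q^jy)\in[c-\delta,c+\delta)$ for all large $j$. By Lemma 9(b) and (i), there is $j$ with
$$J_q(T_q^jy)<c+\delta\qquad\text{and}\qquad T_q^jy\in\operatorname{int}U.$$
These conditions are open in $y$. For points of $\mathcal C$ that satisfy them, (ii) gives $T_q^iy\in U$ for all $i\ge j$. By compactness, a single iterate $T_q^i$ maps $\mathcal C$ into $U$. Thus $\gamma(\mathcal C)\le\ell$, and subadditivity of the genus proves the claim. ∎

Fix any level $c>c_0$. Cover $[c_0,c]$ by finitely many of the open intervals supplied by the claim. The sets $\mathcal S_q(\cdot)$ decrease with the level, so Lemma 9(a) yields $\ell(c)$ and $\bar q(c)<q_*$, independent of $Y$, with
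$$\gamma(\mathcal S_q(c))\ge\dim Y-\ell(c)\qquad\text{for }\bar q(c)<q<q_*.$$

Fix $Y$ with $\dim Y>\ell(c)$. For each such $q$, Lemma 9(b) gives a stationary solution $u_q\notin\mathcal W$ with $c\le J_q(u_q)\le\max_YJ_q$. The upper bound is bounded uniformly in $q$.

Let $q\to q_*$. Theorem 3 gives a solution $u\notin\mathcal W$ of $(P)$ with $J(u)\ge c$. It changes sign by Lemma 8. Since $c$ was arbitrary, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Now $\alpha=0$ and $\theta=p^*-r<N/(N-s)$. Let $S=\inf_{u\neq0}[u]^p/\|u\|_{p^*}^p$, and put
$$g(t)=S^{N/(ps)}\Big(\frac{|t|^p}p-\mu\frac{|t|^{p^*}}{p^*}\Big),\qquad c_\infty=\max g=\frac sNS^{N/(ps)}\mu^{-\kappa/(ps)},\qquad c_2=\inf_{\dim Y=2}\max_YJ.$$
We use two known facts.

**Ground state** [CMS, Lemma 3.1, Corollary 3.2, Theorem 3.3]. In the coercive case with $r>p^*-\frac p{p-1}$, problem $(P)$ has a bounded solution $w\ge0$, $w\neq0$. Its energy $c_1=J(w)=\max_tJ(tw)$ is least among nonzero solutions, and $0<c_1<c_\infty$. This applies here because $\frac N{N-s}<\frac p{p-1}$.

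**Truncated extremals** [BMS], [MPSY, Lemma 2.7], [CMS, §§2.3–2.4]. There is $k_0>1$ such that, for $0<2\varepsilon\le\delta$, some $U\ge0$ supported in $\overline{B_{k_0\delta}(0)}$ satisfies
$$[U]^p\le S^{N/(ps)}+C(\varepsilon/\delta)^{\frac\kappa{p-1}},\qquad\int U^{p^*}\ge S^{N/(ps)}-C(\varepsilon/\delta)^{\frac N{p-1}},$$
$$U(x)\le C\varepsilon^{\frac\kappa{p(p-1)}}|x|^{-\frac\kappa{p-1}},\qquad U\ge c\,\varepsilon^{-\kappa/p}\ \text{ on }B_\varepsilon(0).$$

### Step 1. The strict inequality $c_2<c_1+c_\infty$

For small $\delta$, define $\varepsilon$ by $\varepsilon^{\kappa/p}=\delta^{N-s}$. Then $(\varepsilon/\delta)^{\kappa/(p-1)}=\delta^N$ and $U\le C\delta^s(\delta/|x|)^{\kappa/(p-1)}$. Hence
$$\int U^r\ge c\,\delta^{\theta(N-s)},\qquad\int U^t\le C\delta^{N+st}\quad(0<t\le p-1).$$

Fix $\bar x\in\partial\Omega$ and translate the centre of $U$ to $\bar x-2k_0\delta\,\mathbf n(\bar x)$. Then $U\in X$, and $U$ is supported within distance $3k_0\delta$ of $\bar x$. Let $\tilde w=(1-\zeta)w$, where the cutoff $\zeta$ equals $1$ on $B_{4k_0\delta}(\bar x)$, is supported in $B=B_{5k_0\delta}(\bar x)$, and satisfies $|\nabla\zeta|\le C/\delta$.

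By (2), $w(x)\le C|x-\bar x|^s$. Lemma 5 then gives
$$[\tilde w]^p\le[w]^p+C\mathcal E(w;B)+C\delta^{-ps}\int_Bw^p\le[w]^p+C\delta^N|\log\delta|.$$
Also $\int\tilde w^t\ge\int w^t-C\delta^N$ for $t=r$ and $t=p^*$.

The supports of $\tilde w$ and $U$ are disjoint, so
$$[a\tilde w+bU]^p\le|a|^p[\tilde w]^p+|b|^p[U]^p+C\iint\Pi\big(a\tilde w(x),bU(y)\big)\,d\nu.$$
We have $\Pi(a_1,a_2)\le\sum_t|a_1|^{p-t}|a_2|^t$, where $t$ runs over $p-1$ and $\min\{1,p-1\}$. For each such $t$,
$$\iint\tilde w(x)^{p-t}U(y)^t\,d\nu\le C\delta^{N+st}\int_\delta^\infty\rho^{s(p-t)-ps-1}d\rho\le C\delta^N.$$
Altogether,
$$J(a\tilde w+bU)\le J(aw)+g(b)-c|b|^r\delta^{\theta(N-s)}+C\big(1+|a|^{p^*}+|b|^{p^*}\big)\delta^N|\log\delta|.$$

For small $\delta$, the right side is negative outside a fixed bounded set of pairs $(a,b)$. Inside that set, it is at most $c_1+c_\infty/2$ when $|b|$ is below a fixed small number. For the remaining pairs it is strictly below $c_1+c_\infty$, because $\theta(N-s)<N$. Taking $Y=\operatorname{span}\{\tilde w,U\}$ proves the inequality.

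### Step 2. A sign-changing solution with energy at most $c_2$

Choose two-dimensional spaces $Y_n$, and then $q_n<p^*$ with $q_n\to p^*$, such that $\max_{Y_n}J_{q_n}\to c_2$. Since $\ell_0=1$, Lemma 9 gives solutions $u_n$ of $(P_{q_n})$ with
$$[u_n^\pm]\ge\rho_0/2,\qquad\limsup J_{q_n}(u_n)\le c_2.$$
By Lemma 6, a subsequence converges weakly and a.e. to a solution $u$ of $(P)$. Put
$$I_q(v)=\lambda\Big(\frac1p-\frac1r\Big)\int|v|^r+\mu\Big(\frac1p-\frac1q\Big)\int|v|^q.$$
Then $J_{q_n}(u_n)=I_{q_n}(u_n^+)+I_{q_n}(u_n^-)$. Fatou's lemma gives $\liminf I_{q_n}(u_n^\pm)\ge I_{p^*}(u^\pm)$. In particular $J(u)\le c_2$.

Suppose $u^+=0$. Then $u_n^+\to0$ in $L^r$. By (1) and the inequality $t^{q_n}\le t+t^{p^*}$,
$$(\rho_0/2)^p\le[u_n^+]^p\le\mu\int(u_n^+)^{q_n}+o(1)\le\mu S^{-p^*/p}[u_n^+]^{p^*}+o(1).$$
Hence $\liminf[u_n^+]^p\ge S^{N/(ps)}\mu^{-\kappa/(ps)}$, and so $\liminf I_{q_n}(u_n^+)\ge c_\infty$. The same holds for the negative parts if $u^-=0$.

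Thus $u=0$ would give $c_2\ge2c_\infty>c_1+c_\infty$. A nonzero $u$ of constant sign would give $c_2\ge J(u)+c_\infty\ge c_1+c_\infty$. Both contradict Step 1, so $u$ changes sign.

### Step 3. Minimality

Let $v\in\mathcal N_{\rm sc}$. At each pair $(x,y)$ we have $Dv^+=t\,Dv$ and $-Dv^-=(1-t)Dv$ for some $t\in[0,1]$. By convexity,
$$[av^+-bv^-]^p\le|a|^p\langle Lv,v^+\rangle-|b|^p\langle Lv,v^-\rangle=|a|^p\int f_{p^*}(x,v^+)v^++|b|^p\int f_{p^*}(x,v^-)v^-.$$
For every $m\ge p$ we have $|a|^p/p-|a|^m/m\le1/p-1/m$. Hence
$$J(av^+-bv^-)\le I_{p^*}(v)=J(v)\qquad\text{for all }a,b\in\mathbb R.$$
So $J(u)\le c_2\le J(v)$, and $u$ minimizes $J$ on $\mathcal N_{\rm sc}$. ∎
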